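\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\result}[1]{\par\addvspace{9pt}\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\addvspace{5pt}\noindent\textit{#1}\ }
\newcommand{\qedbox}{\hfill$\square$}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\title{A Liouville theorem for steady Navier--Stokes flows\\ in the half-plane without a finite Dirichlet integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a bounded steady Navier--Stokes flow in the half-plane which equals a constant vector $B$ on the wall and whose speed is bounded below far from the wall. We prove that the flow is constant if $B$ is tangential or points into the fluid. If $B$ points out of the fluid, the velocity has a limit far from the wall, and the flow is constant exactly when this limit is $B$. No integrability, smallness, or rate of convergence is assumed. In particular, every solution which tends to $B\ne0$ at infinity is constant. This contains the theorem of Sun and Zhang on solutions with finite Dirichlet integral. A blow-down argument first determines the direction of the flow at infinity. Outflow, inflow, and tangential flow are then treated by estimates that are uniform along the wall.
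\end{abstract}

\section{Introduction}
Let $\HH=\{z=(x,y):y>0\}$ and $B=(B_1,B_2)\in\RR^2$. The constant flow $U\equiv B$ solves
\begin{equation}
-\Delta U+(U\cdot\nabla)U+\nabla P=0,\quad \diver U=0\quad\text{in }\HH,
\qquad U|_{\partial\HH}=B.
\tag{1.1}
\end{equation}
Our subject is the conditions at infinity under which it is the only solution.

A steady flow in $\RR^2$ is constant if its Dirichlet integral is finite (Gilbarg and Weinberger \cite{GW}), and also if it is merely bounded (Koch, Nadirashvili, Seregin, and \v Sver\'ak \cite{KNSS}). These results rest on the maximum principle for the vorticity. That principle remains useful under perfect slip \cite{WW}, but the boundary condition in (1.1) gives no control of the vorticity on the wall. For $B=0$, Liouville theorems for ancient solutions were proved by Seregin \cite{Ser} under a kinetic energy bound, and by Giga, Hsu, and Maekawa \cite{GHM} under sign and decay conditions.

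The closest result is due to Sun and Zhang \cite{SZ}: if $B\ne0$ and $\nabla U\in L^2(\HH)$, then $U\equiv B$. Using an estimate of Korobkov and Ren \cite{KR25}, they first show that such a solution tends uniformly to $B$ at infinity \cite[Lemma 2.2]{SZ}. The rest of their proof continues to rely on the Dirichlet integral, through Hardy inequalities and weighted Riesz-transform estimates.

We remove the Dirichlet integral, and we do not assume convergence at infinity either. Our hypothesis is modelled on that of Hamel and Nadirashvili \cite{HN17,HN19}, who proved that steady Euler flows in the half-plane or the plane with speed between two positive constants are shear flows. Two classical solutions of (1.1) show what can be expected. For $a\in\RR$ they are the Couette flow and the asymptotic suction profile,
\begin{equation}
U=B+aye_1,\quad P=-aB_2x;
\qquad\qquad
U=B+a(1-e^{B_2y})e_1,\quad P=0\quad(B_2<0).
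\tag{1.2}
\end{equation}
Thus a growth restriction is always needed, and outflow has a free parameter. Write $Q_r(x_0)=(x_0-r,x_0+r)\times(0,r)$ and $Q_r=Q_r(0)$.

\result{Theorem 1.1 (Liouville theorem).}
Let $B\in\RR^2$, and let $U\in H^1_{\rm loc}(\overline\HH;\RR^2)$, $P\in L^2_{\rm loc}(\overline\HH)$ solve (1.1). Assume that
\begin{equation}
U\in L^\infty(\HH),\qquad \liminf_{y\to\infty}\ \inf_{x\in\RR}|U(x,y)|>0.
\tag{1.3}
\end{equation}
\begin{enumerate}
\item[(i)] If $B_2\ge0$, then $U\equiv B$ and $P$ is constant. In particular, (1.3) is impossible when $B=0$.
\item[(ii)] If $B_2<0$, there are $a\in\RR$ and $C>0$ such that
\[
|U-B-ae_1|\le\frac C{1+y},\qquad
\lim_{r\to\infty}\frac1r\int_{Q_r}|\nabla U|^2=|B_2|a^2 .
\]
If $a=0$, then $U\equiv B$ and $P$ is constant.
\end{enumerate}

\result{Corollary 1.2.}
Let $B\ne0$. A solution of (1.1) with $U(z)\to B$ as $|z|\to\infty$ is constant. If $B_2\ge0$, it suffices that $\limsup_{|z|\to\infty}|U-B|<|B|$.

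\medskip
The corollary is immediate, since solutions are continuous on $\overline\HH$. By \cite[Lemma 2.2]{SZ} it contains the theorem of Sun and Zhang, which our proof does not use. Under (1.3), part (ii) gives rigidity as soon as $\int_{Q_r}|\nabla U|^2=o(r)$ along a sequence $r\to\infty$. The suction profile shows that $O(r)$ is not enough.

We do not know whether the lower bound in (1.3) can be dropped from part (i). In particular, the case $B=0$, $\nabla U\in L^2(\HH)$ is not settled here. Nor do we claim that the suction profile is the only solution with a given $a\neq0$.

The first stage of the proof is common to all $B$. Far from the wall, the pressure and the flow angle satisfy a Cauchy--Riemann system forced by the vorticity gradient. Its inviscid form appears in \cite{HN19} and in the work of Gui, Xie, and Xu \cite{GXX}. We show that the forcing vanishes in every blow-down limit, and we identify the limiting angle by Fatou's theorem. After this we follow the division into three cases made in \cite{SZ}.

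\smallskip\noindent\textit{Outflow: $B_2<0$.}
As in \cite{SZ}, the vorticity decays exponentially with height. This gives the limit $B+ae_1$, and the energy identity does the rest.

\smallskip\noindent\textit{Inflow: $B_2>0$.}
Normal transport has a favorable sign in the energy identity, again as in \cite{SZ}. We control the pressure by a compactness argument in the manner of Avellaneda and Lin \cite{AL}.

\smallskip\noindent\textit{Tangential flow: $B_2=0$.}
We use von Mises coordinates. A monotonicity identity for horizontal differences shows that the normal velocity and the pressure are smaller than $U-B$ by a power of the height. The speed then solves a nonlinear heat equation up to summable errors. This leads to a contraction for a norm of $U-B$ which is finite simply because $U$ is bounded.

\smallskip
Blow-down limits were used for exterior flows by Korobkov and Ren \cite{KR22}. In the same setting, Zhang \cite{Z} uses stream-function coordinates, a limiting heat equation, and cutoffs that are constant on streamlines. Both papers work with bounded Dirichlet integrals.

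The local estimates are in Section 2 and the blow-down argument is in Section 3. Outflow and inflow occupy Sections 4 and 5, and the tangential case occupies Sections 6 and 7.

\subsection*{Notation}
We identify $\RR^2$ with $\mathbb C$ and put $\nabla^\perp=(-\partial_y,\partial_x)$,
\[
W=U-B=(u,v),\qquad \omega=v_x-u_y,\qquad \Phi=P+\tfrac12|U|^2,\qquad \LL=\Delta-U\cdot\nabla .
\]
The stream function is defined by $U=(\Psi_y,-\Psi_x)$ and $\Psi(x,0)=-B_2x$. Discs are denoted by $D_r(z)$, and $(f)_E$ is the mean of $f$ over $E$. Constants $C$ may depend on the solution, but not on scales or positions. For $f\ge0$ on $\RR$, set
\[
[f]_L=\sup_{x_0}\frac1L\int_{x_0}^{x_0+L}f .
\]
If $f_\ell(x_0)$ is the mean of $f$ over $(x_0-\ell,x_0+\ell)$, then covering and Fubini's theorem give
\begin{equation}
\frac L{L'}[f]_L\le[f]_{L'}\le2[f]_L\quad(L\le L'),\qquad [f_\ell]_L\asymp[f]_{L+\ell},
\tag{1.4}
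\end{equation}
with absolute constants. We use (1.4) freely.

\section{Local estimates}
From now on $(U,P)$ is as in Theorem 1.1. It is smooth in $\overline\HH$ by the local Stokes theory \cite{Galdi}. Fix $M,m>0$ and $Y\ge1$ such that $|U|\le M$ in $\HH$ and $|U|\ge m$ for $y\ge Y$. The equations give
\begin{equation}
\nabla\Phi=\nabla^\perp\omega-\omega\nabla\Psi,\qquad \LL\omega=0,\qquad \LL\Phi=\omega^2,\qquad |\Psi+B_2x|\le My.
\tag{2.1}
\end{equation}
For $y\ge Y$ write $U=|U|e^{i\theta}$ with $\theta$ smooth. Since $\Delta U=\nabla^\perp\omega$ and $\diver U=0$,
\begin{equation}
|U|^2\nabla\theta=U_1\nabla U_2-U_2\nabla U_1=\nabla^\perp P+\nabla\omega .
\tag{2.2}
\end{equation}
Hence $|U|^2\nabla\theta-\nabla\omega$ and $|U|^{-2}(\nabla P-\nabla^\perp\omega)$ are divergence-free. For $f=\theta$ or $f=P$, any constant $c$, and a cutoff $\eta$ supported in $y>Y$, testing with $\eta^2(f-c)$ yields
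\begin{equation}
\int\eta^2(|\nabla\theta|^2+|\nabla P|^2)\le C\int|f-c|^2|\nabla\eta|^2+C\int\eta^2|\nabla\omega|^2 .
\tag{2.3}
\end{equation}
For Lipschitz $\zeta$ with compact support in $\overline\HH$ and any $c$, the energy identity reads
\begin{equation}
\int\zeta|\nabla W|^2=\int\Bigl(\tfrac12|W|^2U+(P-c)W-\tfrac12\nabla|W|^2\Bigr)\cdot\nabla\zeta .
\tag{2.4}
\end{equation}

\result{Lemma 2.1.}
For $r\ge1$ and $Q=Q_r(x_0)$,
\[
\int_Q|P-(P)_Q|^2\le C\int_Q(|W|^2+|\nabla W|^2),\qquad
\int_Q|\nabla W|^2\le\frac Cr\int_{Q_{2r}(x_0)}|W|^2\le Cr .
\]

\step{Proof.}
Ne\v cas' inequality \cite{Galdi} states that $\nabla P=\diver F$ in $Q$ implies $\|P-(P)_Q\|_{L^2(Q)}\le C\|F\|_{L^2(Q)}$, with a scale-invariant constant. Take $F=\nabla W-W\otimes U$ to get the first estimate. Let $E(\rho)=\int_{Q_\rho(x_0)}|\nabla W|^2$. For $r\le\rho<\rho'\le2r$, the first estimate and (2.4) give
\[
E(\rho)\le\tfrac12E(\rho')+C\bigl((\rho'-\rho)^{-1}+(\rho'-\rho)^{-2}\bigr)\int_{Q_{2r}(x_0)}|W|^2 .
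\]
Iterate along $\rho_j=(2-(3/4)^j)r$.\qedbox

\result{Lemma 2.2.}
Let $0\le\zeta\le1$ have compact support in $\HH$, with $|\nabla\zeta|^2+|U\cdot\nabla\zeta|\le1/\ell$. Then
\[
\int\zeta^2|\nabla W|^2+\ell\int\zeta^4|\nabla\omega|^2\le\frac C\ell\int_{\supp\zeta}|W|^2 .
\]

\step{Proof.}
Testing $\LL\omega=0$ with $\zeta^4\omega$ gives $\|\zeta^2\nabla\omega\|_2\le C\ell^{-1/2}\|\zeta\nabla W\|_2$. Since $|\Delta W|=|\nabla\omega|$, integration by parts gives
\[
\|\zeta\nabla W\|_2^2\le\|W\|_{L^2(\supp\zeta)}\bigl(\|\zeta^2\nabla\omega\|_2+2\ell^{-1/2}\|\zeta\nabla W\|_2\bigr).
\]
Combine the two inequalities.\qedbox

\medskip
These lemmas bound $U$ in $H^1$ on all unit squares. By the local Stokes estimates, all derivatives of $U$ and $P$ of positive order are bounded. Translates of $U$ moving away from the wall therefore subconverge to bounded steady flows in $\RR^2$, and these are constant \cite{KNSS}. Thus
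\begin{equation}
\sup_x\bigl(|\nabla U|+|\nabla P|\bigr)(x,y)\longrightarrow0\qquad(y\to\infty).
\tag{2.5}
\end{equation}

\result{Lemma 2.3.}
There is $\alpha>0$ such that, for every square $Q\subset\HH$ of side $\ell$, every $t\in\RR$, and every $S\ge1$,
\[
|Q\cap\{|\Psi-t|\le S\}|\le C\ell^2(S/\ell)^\alpha .
\]

\step{Proof.}
Take a square in $\HH$ of side $\rho\ge C_0S$, with $C_0$ large. From its center follow a gradient line of $\Psi$ for length $\rho/4$, in a direction in which $|\Psi-t|$ increases. The path stays in $y\ge Y$, so $|\Psi-t|\ge m\rho/4$ at its end. Hence $|\Psi-t|>S$ on a disc of radius $m\rho/(8M)$ in the square. If the square is divided into $n^2$ equal squares, with $n=n(M/m)$, one of them therefore misses $\{|\Psi-t|\le S\}$. Starting from $Q$, repeat this until the side falls below $C_0S$. Each generation multiplies the remaining area by at most $1-n^{-2}$.\qedbox

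\result{Lemma 2.4.}
For $f=\theta$ and $f=P$,
\[
\lim_{\delta\to0}\ \limsup_{y\to\infty}\ \sup_x\ \osc_{D_{\delta y}(x,y)}f=0 .
\]
Moreover, $|P(z)-P(z')|\le C(1+d_\HH(z,z'))$, where $d_\HH$ is the hyperbolic distance.

\step{Proof.}
Let $z=(x,y)$ with $y$ large, $1\le r\le y/8$, and $\ell=\min(r^2,y/8)$. Let $\zeta$ be the product of a cutoff in $(\Psi-\Psi(z))/r$ and a cutoff between $D_\ell(z)$ and $D_{2\ell}(z)$, with $\zeta=1$ on $D_r(z)$. Since $U\cdot\nabla\Psi=0$, we have $|\nabla\zeta|^2+|U\cdot\nabla\zeta|\le C/\ell$. Lemmas 2.2 and 2.3 give
\[
\int_{D_r(z)}|\nabla\omega|^2\le C(r/\ell)^\alpha\le C\bigl(r^{-\alpha}+(r/y)^\alpha\bigr).
\]
Put $J(r)=\int_{D_r(z)}(|\nabla\theta|^2+|\nabla P|^2)$. By (2.3) and Lemmas 2.1 and 2.2, $J(y/8)\le C$. For $r\le y/16$, (2.3) and the Poincar\'e inequality on an annulus give
\[
J(r)\le C\bigl(J(2r)-J(r)\bigr)+C\bigl(r^{-\alpha}+(r/y)^\alpha\bigr).
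\]
Filling the hole and iterating, we obtain $J(r)\le C(r^{-2\beta}+(r/y)^{2\beta})$ for some $\beta>0$. Comparison of means on dyadic discs yields
\[
|(f)_{D_r(z)}-(f)_{D_{\delta y}(z)}|\le C(r^{-\beta}+\delta^\beta)\qquad(1\le r\le\delta y\le y/8).
\]
For fixed $r$, (2.5) shows that $(f)_{D_r(z)}-f(z)\to0$ as $y\to\infty$. Apply this at $z$ and at $z'\in D_{\delta y}(z)$, and use the Poincar\'e inequality on $D_{3\delta y}(z)$. This proves the first assertion. Together with the boundedness of $\nabla P$, it bounds the oscillation of $P$ on all hyperbolic discs of some fixed radius. The second assertion follows.\qedbox

\section{The direction of the flow at infinity}
Let $x_k\in\RR$ and $r_k\to\infty$. For $f=U,W,\omega,\theta,P$ put $f^k(z)=f(x_k+r_kz)$. Subtract constants so that $P^k(i)=0$, and multiples of $2\pi$ so that $\theta^k(i)$ is bounded. Set
\[
\Phi^k=P^k+\tfrac12|U^k|^2,\qquad \Psi^k(z)=r_k^{-1}\bigl(\Psi(x_k+r_kz)+B_2x_k\bigr).
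\]
By Section 2, along a subsequence, $(\Psi^k,\theta^k,P^k,\omega^k)\to(\bar\Psi,\bar\theta,\bar P,0)$ locally uniformly in $\HH$, and
\[
|W^k|^2\overset*\rightharpoonup\sigma\ \text{ in }L^\infty,\qquad
r_k(\omega^k)^2\dd z\rightharpoonup\mu,\qquad |\nabla\omega^k|^2\dd z\rightharpoonup\nu .
\]
Here $\mu,\nu$ are Radon measures on the open half-plane, and $\mu$ is finite on bounded sets. We call this collection of limits a \emph{blow-down}. The functions $\theta^k,P^k$ are bounded in $H^1_{\rm loc}(\HH)$, and
\begin{equation}
|P^k|\le C(1+d_\HH(\cdot,i)),\qquad |\bar\Psi+B_2x|\le My,\qquad
\nabla\bar\Psi=\bar q\,ie^{i\bar\theta},\quad m\le\bar q\le M .
\tag{3.1}
\end{equation}
Replacing $(x_k,r_k)$ by $(x_k+r_kx_0,\rho r_k)$ rescales the blow-down about $x_0\in\RR$; the new $\mu$ is $E\mapsto\rho^{-1}\mu(x_0+\rho E)$. By a diagonal argument, any sequence of such rescalings with $\rho\to0$ has a subsequence converging to another blow-down. We call it a \emph{tangent at $x_0$}.

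Since $r_k\omega^k=\curl U^k$, integration by parts gives $\int\zeta r_k(\omega^k)^2\le M\int\zeta|\nabla\omega^k|+o(1)$ for $0\le\zeta\in C_c^1(\HH)$. Consequently
\begin{equation}
\mu(E)\le M\nu(E)^{1/2}|E|^{1/2}\qquad\text{for Borel sets }E\Subset\HH .
\tag{3.2}
\end{equation}
If $\zeta_k\to\zeta$ are uniformly Lipschitz and supported in a fixed compact subset of $\HH$, testing the vorticity equation with $\zeta_k\omega^k$ gives
\begin{equation}
\int\zeta\dd\nu=\lim_{k\to\infty}\frac12\int r_k(\omega^k)^2\,U^k\cdot\nabla\zeta_k .
\tag{3.3}
\end{equation}

We next describe the level sets of $\bar\Psi$. Near $z_0\in\HH$ let $\xi$ be the linear coordinate in the direction $e^{i\bar\theta(z_0)}$. In a small neighborhood, $U^k\cdot\nabla\xi\ge m/2$ for large $k$, so $(\xi,\Psi^k)$ and $(\xi,\bar\Psi)$ are bi-Lipschitz charts. A \emph{flow box} is a relatively compact open coordinate rectangle of the chart $(\xi,\bar\Psi)$. The level sets of $\bar\Psi$ are thus $C^1$ curves, closed in $\HH$, with oriented tangent $e^{i\bar\theta}$. Their components will be called \emph{streamlines}. No streamline encloses a bounded region, since $\bar\Psi$ has no local extremum. By (3.1), a streamline of level $t$ behaves as follows.
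\begin{itemize}
\item If $B_2=0$ and $t\ne0$, it lies in $y\ge|t|/M$, and both ends tend to infinity.
\item If $B_2\ne0$, it lies in the cone $|x-x_t|\le My/|B_2|$, where $x_t=-t/B_2$. Each end tends to the vertex or to infinity, and at least one tends to infinity.
\end{itemize}

We shall prove in three lemmas that every blow-down satisfies
\begin{equation}
\begin{cases}
\sin\bar\theta\le B_2/M,&\text{if }B_2<0,\\
e^{i\bar\theta}=B/|B|,\quad \bar P=0,\quad\sigma=0,&\text{if }B_2>0,\\
\sin\bar\theta=0,&\text{if }B_2=0.
\end{cases}
\tag{3.4}
\end{equation}

\result{Lemma 3.1.}
If $\bar\theta$ and $\bar P$ are constant, then (3.4) holds.

\step{Proof.}
By (3.1), $\bar\Psi=F(y\cos\bar\theta-x\sin\bar\theta)$ with $m\le F'\le M$. The boundary value $-B_2x$ gives $B_2=q_0\sin\bar\theta$ for some $q_0\in[m,M]$. This settles the cases $B_2\le0$.

Let $B_2>0$, so that $\sin\bar\theta>0$. Take $\zeta=(\rho-Ay-|x|)_+$ with $Am\sin\bar\theta\ge M+2$. For large $k$, $U^k\cdot\nabla\zeta\le-1$ on any given compact subset of $\HH\cap\{\zeta>0\}$. By (3.1) and dominated convergence, $P^k\to0$ in $L^2_{\rm loc}(\overline\HH)$. After rescaling, (2.4) and Lemma 2.1 give $\int|W^k|^2U^k\cdot\nabla\zeta\ge-o(1)$. The integrand is bounded, so $\sigma=0$ on $\{\zeta>0\}$. Since $\rho$ is arbitrary, $U^k\to B$ in $L^2_{\rm loc}$.\qedbox

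\result{Lemma 3.2.}
If $\mu=0$, then (3.4) holds.

\step{Proof. Step 1: a holomorphic representation.}
By (3.3), $\nu=0$. By (2.2),
\[
|\nabla P^k|^2+|\nabla\theta^k|^2\le C\det\nabla(P^k,\theta^k)+C|\nabla\omega^k|^2 .
\]
Jacobians converge in distributions under weak $H^1$ convergence, so $\bar P+i\bar\theta$ is quasiregular. Extend its Beltrami coefficient by reflection. The measurable Riemann mapping theorem and Stoilow's factorization \cite[Chapter 5]{AIM} give
\[
\bar P+i\bar\theta=F\circ\phi ,
\]
where $F$ is holomorphic in $\HH$ and $\phi$ is a quasiconformal homeomorphism of $\mathbb C$ preserving $\HH$. Such a map is quasisymmetric \cite[Chapter 3]{AIM}. It therefore preserves nontangential approach to the wall, and $|\phi(z)|\ge|z|^c$ for some $c>0$ and all large $z$.

\step{Step 2: Bernoulli's law.}
Let $z,z'$ lie on one streamline of level $t$, and cover the arc between them by finitely many flow boxes. For small $\delta$, large $k$, and $|t'-t|<\delta$, the set $\{\Psi^k=t'\}$ contains a curve in these boxes with ends within $C\delta$ of $z$ and $z'$. Along it $|\mathrm d\Phi^k|\le|\nabla\omega^k||\mathrm dz|$, by (2.1). Since $\nu=0$, the coarea formula gives levels $t'_k$ for which the integral of the right-hand side tends to zero. Let $k\to\infty$ and then $\delta\to0$. We obtain
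\begin{equation}
|\bar P(z)-\bar P(z')|\le M^2/2 .
\tag{3.5}
\end{equation}

\step{Step 3: the pressure is bounded.}
It suffices to show, for a dense set of points $z$, that $|\bar P(z)-\bar P(ih)|\le C$ for all large $h$, with $C$ independent of $z$. By Lemma 2.4, this follows if (3.5) holds for all $z'$ on a curve tending to infinity in a cone $|x|\le Cy$. When $B_2\ne0$, an end of the streamline through $z$ is such a curve.

Let $B_2=0$ and $t=\bar\Psi(z)\ne0$. The streamline through $z$ bounds a domain $D\subset\{y\ge|t|/M\}$. In $\phi(D)\subset\HH$ the harmonic function $\Re F$ grows at most logarithmically, by (3.1). The Phragm\'en--Lindel\"of principle extends (3.5) to all $z'\in D$. Choose a smooth unit vector field within angle $\pi/4$ of $\pm ie^{i\bar\theta}$, with the sign that points into $D$ at $z$. Along its integral curve from $z$, the function $\bar\Psi$ is monotone with rate at least $m/2$. The curve therefore stays in $D$ forever. Since $|\bar\Psi|\le My$, it eventually lies in $|x|\le3My/m$, as required.

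\step{Step 4: boundary values.}
Now $G=e^F$ and $1/G$ are bounded. By Fatou's theorem, $G$ has a nontangential limit $G^*(w)\ne0$ at almost every real $w$, and $G$ is the Poisson integral of $G^*$. A tangent at $\phi^{-1}(w)$ has constant pressure and constant direction $G^*(w)/|G^*(w)|$. By Lemma 3.1, $G^*$ takes its values in
\[
\{\Im\zeta\le B_2|\zeta|/M\},\qquad [0,\infty)B,\qquad\text{or}\qquad\RR,
\]
according as $B_2<0$, $B_2>0$, or $B_2=0$. These sets are closed and convex, so they contain the values of $G$. The first case gives (3.4) directly. In the other two $G$ is constant, and Lemma 3.1 applies.\qedbox

\result{Lemma 3.3.}
Every blow-down has $\mu=0$.

\step{Proof. Step 1: regular points of the wall.}
Call $x_0$ regular if $\mu(Q_\rho(x_0))=o(\rho)$ as $\rho\to0$. Since $\mu$ is finite on bounded sets and gives no mass to the wall, almost every $x_0$ is regular \cite[Theorem 2.56]{AFP}. Lemma 3.2 applies to every tangent at a regular point. Hence, if $B_2\ne0$, then $\sin\bar\theta$ has the sign of $B_2$ near the vertex of each cone $|x-x_0|\le Ay$. If $B_2>0$, then also
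\begin{equation}
\int_{\{|x-x_0|\le Ay,\ \delta\le y\le2\delta\}}\bigl(|\bar P-\bar P(x_0,\delta)|^2+\sigma\bigr)=o(\delta^2).
\tag{3.6}
\end{equation}

\step{Step 2: reduction to one streamline.}
Fix a flow box $\Omega$, and let $\mu_\Omega,\nu_\Omega$ be the images of $\mu|_\Omega,\nu|_\Omega$ under $\bar\Psi$. By (3.2), $\mu_\Omega(E)\le C\nu_\Omega(E)^{1/2}|E|^{1/2}$. Thus $\mu_\Omega$ is absolutely continuous. It suffices to show that, for almost every $t\in\bar\Psi(\Omega)$, one of the Lebesgue densities $\mu_\Omega'(t)$, $\nu_\Omega'(t)$ vanishes. We may assume $t\ne0$, and that $x_t$ is regular if $B_2\ne0$.

Let $\Gamma$ be the arc $\overline\Omega\cap\{\bar\Psi=t\}$ together with the part of its streamline lying upstream. On a neighborhood $O$ of $\HH\cap\{\bar\Psi=t\}$ we define a smooth function $0\le\eta\le1$. It equals one near $\Gamma$, decreases to zero as a function of $\xi$ along a short arc just downstream of $\Omega$, and vanishes near the rest of the level set. This is possible because $\Gamma$ and that rest are disjoint closed subsets of $\HH$. Shrinking $O$, we arrange that $\{\eta>0\}$ lies within bounded hyperbolic distance of $\Gamma$, and that
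\[
U^k\cdot\nabla\eta\le0\quad\text{in $O$, for large $k$.}
\]
Let $g_\delta$ be a cutoff equal to one on $I_\delta=[t-\delta,t+\delta]$ and supported in $I_{2\delta}$. On any given compact subset of $\HH$, the function $g_\delta(\Psi^k)$ is supported in $O$ when $\delta$ is small and $k$ is large.

\step{Step 3: streamlines coming from infinity.}
Suppose the upstream end of $\Gamma$ is at infinity. For a large integer $K$, use $\zeta_k=g_\delta(\Psi^k)\eta\chi(|z|/K)$ in (3.3), where $\chi$ decreases from one to zero on $[1,2]$. Let $\lambda_K$ be the image under $\bar\Psi$ of $K^{-1}\mu|_{\{K\le|z|\le2K\}}$. We obtain $\nu_\Omega(I_\delta)\le C\lambda_K(I_{2\delta})$ for small $\delta$. Hence, for almost every such $t$,
\[
\nu_\Omega'(t)\le C\liminf_{K\to\infty}\lambda_K'(t).
\]
Let $I\subset\RR\setminus\{0\}$ be a compact interval, and let $g\in C_c^\infty(\RR\setminus\{0\})$ be a cutoff equal to one near $I$. Multiply $g(\Psi^k)$ by a cutoff at scale $K$, equal to one near $K\le|z|\le2K$ and supported in $K/2<|z|<3K$. For large $K$ the product vanishes near the wall. In the original variables it satisfies the hypothesis of Lemma 2.2 with $\ell=Kr_k/C$, for large $k$. By Lemma 2.3 its support has area at most $C_I(Kr_k)^2K^{-\alpha}$. It follows that $\lambda_K(I)\le C_IK^{-\alpha}$. By Fatou's lemma, $\liminf_K\lambda_K'(t)=0$ almost everywhere.

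\step{Step 4: streamlines coming from the wall.}
Otherwise $\Gamma$ starts at $(x_t,0)$. By Step 1 this forces $B_2>0$. The set $\{|\Psi^k-t|\le2\delta,\ y\ge\delta\}$ lies in a fixed open cone with vertex $(x_t,0)$. Near the vertex $\bar\Psi$ is strictly monotone in $x$ within this cone, so the level set coincides there with $\Gamma$. We may thus include this part of the cone in $O$, with $\eta=1$. For small $\delta$ and large $k$, the function
\[
\zeta_k=g_\delta(\Psi^k)\,\eta\,(1-\chi(y/\delta))
\]
is then smooth and supported in a compact subset of $\HH$ independent of $k$.

Choose $\lambda>0$ with $\lambda^2m^2/2-\lambda\ge1$, and set
\[
F^k=\cosh\bigl(\lambda(\Phi^k-c)\bigr)-1,\qquad c=\bar P(x_t,\delta)+\tfrac12|B|^2 .
\]
By (2.1), $|\nabla\Phi^k|^2\ge\frac12m^2r_k^2(\omega^k)^2-|\nabla\omega^k|^2$ on $\supp\zeta_k$. Since $\Phi^k$ is bounded there, $\LL\Phi=\omega^2$ gives
\[
r_k^{-1}\Delta F^k-U^k\cdot\nabla F^k\ge r_k(\omega^k)^2-C_\delta r_k^{-1}|\nabla\omega^k|^2 .
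\]
Test with $\zeta_k$. The diffusion term tends to zero, because $\nabla F^k=O(r_k^{1/2})$ in $L^2_{\rm loc}$. The term containing $\nabla\eta$ is nonpositive, and $U^k\cdot\nabla g_\delta(\Psi^k)=0$. Therefore, by (3.6),
\[
\mu_\Omega(I_\delta)\le\frac C\delta\limsup_{k\to\infty}\int_{\supp\zeta_k\cap\{y\le2\delta\}}F^k=o(\delta).
\]
Thus $\mu_\Omega'(t)=0$. Countably many flow boxes cover $\HH$, so $\mu=0$.\qedbox

\result{Proposition 3.4.}
After decreasing $m$ and increasing $Y$, the following hold.
\begin{enumerate}
\item[(a)] If $B_2<0$, then $U_2\le-m$ for $y\ge Y$.
\item[(b)] If $B_2>0$, then $U_2\ge m$ for $y\ge Y$, and $\sup_{x_0}(|W|^2)_{Q_r(x_0)}\to0$ as $r\to\infty$.
\item[(c)] If $B_2=0$, then $|U_1|\ge m$ for $y\ge Y$.
\end{enumerate}

\step{Proof.}
A sequence $(x_k,r_k)$ along which an assertion fails would generate a blow-down violating (3.4). Lemmas 3.2 and 3.3 exclude this.\qedbox

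\section[Outflow]{Outflow: $B_2<0$}
\result{Theorem 4.1.}
Part (ii) of Theorem 1.1 holds.

\step{Proof. Step 1: the limiting velocity.}
Let $\lambda=m/2$. For $y\ge Y$ we have $\LL e^{-\lambda y}\le-\lambda^2e^{-\lambda y}$. For large $C$, the functions $\pm\omega-Ce^{-\lambda y}$ are negative on $y=Y$, and by (2.5) they tend uniformly to zero as $y\to\infty$. A positive supremum over $y\ge Y$ would be attained by a limit of horizontal translates. That limit is a strict subsolution of the limiting equation, a contradiction. Hence $|\omega|\le Ce^{-\lambda y}$.

Let $\psi_0$ be the Dirichlet Green potential of $\omega$ in $\HH$, so that $|\psi_0|\le C(1-e^{-\lambda y})$. The function $\Psi-B_1y+B_2x-\psi_0$ is harmonic and bounded in modulus by $Cy$. By odd reflection it equals $ay$ for some $a\in\RR$. The interior gradient estimate for $\psi_0$ and the boundedness of $W$ give $|W-ae_1|\le C/(1+y)$.

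\step{Step 2: the dissipation.}
Ne\v cas' inequality with $F=\nabla W-(W-ae_1)\otimes U$ gives $\int_{Q_r}|P-(P)_{Q_r}|^2\le Cr$. Using $\zeta(z/r)$ in (2.4), we find
\[
\lim_{r\to\infty}\frac1r\int\zeta(z/r)|\nabla W|^2
=\frac{a^2}2\int_\HH(B+ae_1)\cdot\nabla\zeta
=\frac{|B_2|a^2}2\int_\RR\zeta(x,0)\dd x .
\]
Approximating the indicator of $Q_1$ from above and below gives the stated limit.

If $a=0$, then $\int_{Q_{2r}}|W|^2\le Cr$, so $E=\int_\HH|\nabla W|^2$ is finite by Lemma 2.1. Split $Q_{2r}$ at a height $T$, and use $W(x,0)=0$ below it. The same lemma gives
\[
\int_{Q_r}|\nabla W|^2\le\frac{CT^2E}r+\frac CT .
\]
Let $r\to\infty$ and then $T\to\infty$. Thus $E=0$ and $W=0$.\qedbox

\section[Inflow]{Inflow: $B_2>0$}
For $r\ge1$ put
\[
\mathcal A(r,x_0)=\int_{Q_r(x_0)}\Bigl(\frac{|W|^2}{r^2}+\frac{|\nabla W|^2}r\Bigr),\qquad
\mathcal B(r,x_0)=\sum_{j\ge0}2^{-j}\mathcal A(2^jr,x_0).
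\]
By Lemma 2.1 and Proposition 3.4, both are bounded and tend to zero as $r\to\infty$, uniformly in $x_0$.

\result{Lemma 5.1.}
There is $\Lambda\ge1$ such that, for every constant $c$,
\[
\mathcal A(r,x_0)\le Cr^{-2}\int_{Q_{\Lambda r}(x_0)}\bigl(|P-c|^2+|\nabla W|^2\bigr).
\]

\step{Proof.}
Let $A=(M+1)/m$, $\Lambda=A+2$, and $\zeta=(\Lambda-(Ay+|x-x_0|)/r)_+$. Then $\zeta\ge1$ on $Q_r(x_0)$. Where $\zeta>0$ and $y\ge Y$, we have $U\cdot\nabla\zeta\le-1/r$. By (2.4),
\[
\int\zeta|\nabla W|^2+\frac1{2r}\int_{\{\zeta>0\}}|W|^2
\le\frac Cr\int_{\{\zeta>0\}}|W|\bigl(|P-c|+|\nabla W|\bigr)+\frac Cr\int_{\{\zeta>0,\ y<Y\}}|W|^2 .
\]
Use Young's inequality in the first term on the right, and the Poincar\'e inequality in $y$ in the second.\qedbox

\result{Lemma 5.2.}
For all $\eps,\delta\in(0,1)$ there is $r_0$ such that, for $r\ge r_0$ and all $x_0$,
\[
\inf_c\ r^{-2}\int_{Q_{2\Lambda r}(x_0)\cap\{y>\delta r\}}|P-c|^2\le\eps\,\mathcal B(r,x_0).
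\]

\step{Proof. Step 1: compactness.}
Suppose the inequality fails along $(x_k,r_k)$ with $r_k\to\infty$. Then $W\not\equiv0$, so $\eps_k=\mathcal B(r_k,x_k)^{1/2}$ is positive, and $\eps_k\to0$. Let $c_k=(P)_{Q_{r_k}(x_k)}$ and $p^k(z)=(P(x_k+r_kz)-c_k)/\eps_k$. For $\rho\ge1$ we have $\mathcal A(\rho r_k,x_k)\le C\rho\eps_k^2$. Lemma 2.1 gives
\begin{equation}
\int_{Q_\rho}|p^k-(p^k)_{Q_\rho}|^2\le C\rho^3 .
\tag{5.1}
\end{equation}
By (2.3) and Lemma 2.2, $p^k$ is also bounded in $H^1_{\rm loc}(\HH)$. A subsequence converges to some $p$, weakly in $L^2_{\rm loc}(\overline\HH)$ and strongly in $L^2_{\rm loc}(\HH)$. We reach a contradiction by showing that $p$ is constant.

\step{Step 2: the boundary condition for $p$.}
Let $\varphi\in C_c^\infty(\RR^2)$ be even in $y$, and put
\[
X(z)=\kappa(y)\,(\nabla\varphi)\bigl((z-x_k)/r_k\bigr),\qquad \kappa(y)=1-e^{-B_2y}.
\]
Both $X$ and $W$ vanish on the wall, so
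\[
\int W\cdot(\Delta X+B\cdot\nabla X)+\int W\otimes W:\nabla X+\int(P-c_k)\diver X=0 .
\]
Since $\kappa''+B_2\kappa'=0$, the leading part of the first integral pairs $W$ with a gradient and vanishes. The leading part of the last integral is $r_k\eps_k\int p^k\Delta\varphi$. Using $|\varphi_y|\le Cy$, we bound all remaining terms by
\[
C\int_{\supp X}\Bigl(\frac{|W|}{r_k^2}+\frac{e^{-B_2y/2}}{r_k}\bigl(|W|+|P-c_k|\bigr)+\Bigl(\frac1{r_k}+e^{-B_2y}\Bigr)|W|^2\Bigr)
\le C\bigl(r_k^{1/2}\eps_k+r_k\eps_k^2\bigr).
\]
For the last term we used $|W|^2\le y\int_0^y|W_y|^2$. Dividing by $r_k\eps_k$ gives $\int_\HH p\Delta\varphi=0$. The even extension of $p$ is therefore harmonic in $\RR^2$. By (5.1) it grows at most like $|z|^{1/2}$, so it is constant.\qedbox

\result{Theorem 5.3.}
If $B_2>0$, then $U\equiv B$.

\step{Proof.}
Let $\delta$ be small and $r$ large. Cover $Q_{\Lambda r}(x_0)\cap\{y\le\delta r\}$ by boxes $Q'=Q_{2\delta r}(x')\subset Q_{2\Lambda r}(x_0)$ with bounded overlap. On each of them Lemma 2.1 gives
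\[
\int_{Q'}|P-c|^2\le C\int_{Q'}(|W|^2+|\nabla W|^2)+C\int_{Q'\cap\{y>\delta r\}}|P-c|^2 .
\]
Lemma 5.1, and Lemma 5.2 with $\eps=\delta$, now imply
\[
\mathcal A(r,x_0)\le C\Bigl(\delta+\frac1r\Bigr)\mathcal B(r,x_0)+\frac C{r^2}\int_{Q_{2\Lambda r}(x_0)\cap\{y<2\delta r\}}|W|^2 .
\]
For $R\ge1$ let $N^2=\sup_{r\ge1}[\mathcal A(r,\cdot)]_R<\infty$. Apply $[\,\cdot\,]_R$ in the variable $x_0$. By (1.4), the last term contributes at most $C\delta[\mathcal A(2\delta r,\cdot)]_R$. Hence for each $\eps>0$ there is $r(\eps)$, independent of $R$, such that
\[
[\mathcal A(r,\cdot)]_R\le\eps N^2\qquad\text{for }r\ge r(\eps).
\]
Put $r_1=r(1/2)$ and take $R\ge\max(r_1,r(\eps))$. For $1\le r\le r_1$, the Poincar\'e inequality gives
\[
[\mathcal A(r,\cdot)]_R\le Cr_1\Bigl[\int_0^{r_1}|\nabla W|^2\dd y\Bigr]_R\le Cr_1[\mathcal A(R,\cdot)]_R\le Cr_1\eps N^2 .
\]
For small $\eps$ we conclude that $N^2\le N^2/2$. Thus $W=0$.\qedbox

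\section{Tangential flows: the normal velocity and the pressure}
In the last two sections $B=(b,0)$, where $b$ may have either sign or be zero. By Proposition 3.4 and a reflection in $x$, we may assume $U_1\ge m$ for $y\ge Y$. For large $s_0$, the von Mises coordinates $(\xi,s)=(x,\Psi)$ map $\{\Psi>s_0\}$ onto $\RR\times(s_0,\infty)$. Write the inverse as $y=h(\xi,s)$. Then $h\asymp s$ and
\[
\partial_\xi=\frac{U\cdot\nabla}{U_1},\qquad \partial_s=\frac{\partial_y}{U_1},\qquad
h_\xi=\frac v{U_1},\qquad h_s=\frac1{U_1},\qquad \mathrm d\xi\dd s=U_1\dd x\dd y .
\]
The definition of $\omega$ and the equation $\LL\omega=0$ become
\begin{equation}
\omega=\partial_\xi v-\tfrac12\partial_s|U|^2,\qquad
\partial_\xi\omega=\diver_{\xi,s}J,\qquad J=U_1^{-1}(\omega_x,\nabla\Psi\cdot\nabla\omega).
\tag{6.1}
\end{equation}
For a parameter $R\ge1$ define
\[
N^2=\sup_{S\ge1}\Bigl[\frac1S\int_0^S|W|^2\dd y\Bigr]_{R+S^2},\qquad
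\langle f\rangle_S=\Bigl[\frac1S\int_S^{2S}f\dd s\Bigr]_{R+S^2}.
\]
Clearly $N\le2M$. Our goal is to prove $N^2\le N^2/2$ for large $R$. All constants below, and the meaning of ``large $S$'', are independent of $R$.

Apply Lemma 2.2 to the product of a cutoff in $\Psi/S$ and a cutoff in $x/(R+S^2)$. For large $S$ this gives the first of the estimates
\begin{equation}
S^2\langle|\nabla W|^2\rangle_S+S^4\langle|\nabla\omega|^2\rangle_S\le CN^2,\qquad
\Bigl[\int_S^\infty|\nabla\omega|^2\dd s\Bigr]_{R+S^2}\le CN^2S^{-3}.
\tag{6.2}
\end{equation}
The second follows from the first and (1.4), since the layer $2^jS<s<2^{j+1}S$ contributes at most $C4^j(2^jS)^{-3}N^2$.

\result{Lemma 6.1.}
For large $\ell$,
\[
\tau(\ell):=\Bigl[\frac1\ell\int_0^\ell v^2\dd y\Bigr]_{R+\ell}\le CN^2\ell^{-1/2}.
\]

\step{Proof. Step 1: differences along streamlines.}
Let $S=\ell^{1/2}$ and $0<t\le\ell$. Write $\delta_tf=f(\xi+t,s)-f(\xi,s)$ and $d=\delta_th$. Direct expansion gives the identity
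\begin{equation}
d_\xi\,\delta_tv-\tfrac12d_s\,\delta_t|U|^2
=\frac12\Bigl(\frac1{U_1(\xi,s)}+\frac1{U_1(\xi+t,s)}\Bigr)|\delta_tU|^2 .
\tag{6.3}
\end{equation}
Also $|d_\xi|+|d_s|\le C|\delta_tU|$. By (6.1),
\[
\partial_\xi\delta_tv-\tfrac12\partial_s\delta_t|U|^2=\diver_{\xi,s}J_t,\qquad J_t=\int_0^tJ(\xi+t',s)\dd t' .
\]
Testing with $\zeta^2d$ and using (6.3), we obtain
\begin{equation}
\int\zeta^2|\nabla_{\xi,s}d|^2\le C\int d^2|\nabla_{\xi,s}\zeta|^2+C\int\zeta^2|J_t|^2 .
\tag{6.4}
\end{equation}

\step{Step 2: the cutoff.}
Take $\zeta=\chi(s)\lambda(\xi,s)$, where $\chi$ increases from zero to one on $[S,2S]$, with $|\chi'|\le C/S$. Let $\varrho=|(\xi-x_0,s)|$, and fix an integer $n$. The factor $\lambda$ equals one for $\varrho\le(M+1)\ell$, vanishes for $\varrho\ge2^n(M+1)\ell$, and satisfies $|\nabla\lambda|\le C/(n\varrho)$.

If $b\ne0$, the identity $bh=s-\int_0^hu\dd y$ gives
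\[
\frac1{S^2}\int_S^{2S}d^2\dd s\le C\int_0^{CS}\bigl(|W(\xi,y)|^2+|W(\xi+t,y)|^2\bigr)\dd y .
\]
If $b=0$, the same bound holds because $|d|\le CS$ and $|W|\ge m$ for $y\ge Y$. This controls the term containing $\chi'$. For the term containing $\nabla\lambda$ we use $|d|\le C\int_0^\ell|v(\xi+t',s)|\dd t'$. Thus, uniformly in $t$, the right-hand side of (6.4) is at most $C\ell^2\mathcal E(x_0)$, where
\[
\mathcal E(x_0)=\frac1{n^2}\sum_{j=1}^n(v^2)_{Q_{C2^j\ell}(x_0)}
+\int_{|x-x_0|<C2^n\ell}\Bigl(\frac1{\ell^2}\int_0^{CS}|W|^2\dd y+\int_S^\infty|\nabla\omega|^2\dd s\Bigr)\dd x .
\]

\step{Step 3: recovery of $v$.}
We have
\[
\ell h_\xi=\delta_\ell h-\int_0^\ell\partial_\xi\delta_th\dd t .
\]
Multiply by $\chi$ and take the $L^2$ norm over $|\xi-x_0|<\ell$, $S<s<M\ell$, where $\lambda=1$. The integral term is controlled by (6.4). So is $\chi\delta_\ell h$, by the Poincar\'e inequality in $s$, since it vanishes at $s=S$. The part of $Q_\ell(x_0)$ where $\Psi<2S$ lies in $y<CS$, and its contribution is already included in $\mathcal E$. Hence $(v^2)_{Q_\ell(x_0)}\le C\mathcal E(x_0)$. Applying $[\,\cdot\,]_R$ and (6.2), we find
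\[
\tau(\ell)\le\frac Cn\sup_{\ell'\ge\ell}\tau(\ell')+C_nN^2\ell^{-1/2}.
\]
Fix $n\ge2C$ and take the supremum over $\ell\ge\ell_1$. Since $\tau$ is bounded, the first term is absorbed.\qedbox

\result{Lemma 6.2.}
After adding a constant to $P$, we have, for large $S$ and $y$,
\[
\langle P^2+v^2\rangle_S\le CN^2S^{-1/2},\qquad |P|+|v|\le Cy^{-1/5}.
\]

\step{Proof.}
Choose the branch $|\theta|<\pi/2$, so that $|\theta|\asymp|v|$. Let $\Sigma_\ell(x_0)=(x_0-2\ell,x_0+2\ell)\times(\ell,4\ell)$, and set
\[
G_\ell(x_0)=\int_{\Sigma_\ell(x_0)}(|\nabla\theta|^2+|\nabla P|^2),\qquad p_\ell(x_0)=(P)_{\Sigma_\ell(x_0)} .
\]
By (2.3) with $f=\theta$, Lemma 6.1, and (6.2) with $S=\ell^{1/2}$, we have $[G_\ell]_R\le CN^2\ell^{-1/2}$. The case $R=1$ and (1.4) give $\sup G_\ell\le C\ell^{-1/2}$.

The Poincar\'e inequality gives $|p_\ell-p_{\ell'}|^2\le C(G_\ell+G_{\ell'})$ for $\ell\le\ell'\le2\ell$. Hence $p_\ell(x_0)$ converges as $\ell\to\infty$. The limit does not depend on $x_0$, because the boxes for two centers eventually overlap in most of their area. Normalize it to zero. Summing over dyadic scales gives $[p_\ell^2]_R\le CN^2\ell^{-1/2}$, and therefore
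\begin{equation}
\Bigl[\frac1\ell\int_\ell^{4\ell}P^2\dd y\Bigr]_{R+\ell}\le CN^2\ell^{-1/2}.
\tag{6.5}
\end{equation}
With Lemma 6.1 this proves the first assertion.

The case $R=1$ also shows that the means of $P$ and $\theta$ over $D_{y/4}(z)$ are $O(y^{-1/4})$. Each halving of the radius changes these means by $O(y^{-1/4})$. After $O(\log y)$ steps the radius is below $1/y$, and the boundedness of $\nabla P$ and $\nabla\theta$ finishes the proof.\qedbox

\result{Lemma 6.3.}
For large $R$ and $1\le S\le R^{1/4}$,
\[
\Bigl[\frac1S\int_0^S|W|^2\dd y\Bigr]_R\le CSR^{-1/8}N^2 .
\]

\step{Proof.}
Let $T=R^{1/2}$. In (2.4) take $c=0$ and $\zeta=\eta((x-x_0)/R)\,g(\Psi/T)$. Here $\eta$ is a standard cutoff, $g=1$ on $(-\infty,1]$, and $g=0$ on $[2,\infty)$. The support lies in $y\le CT$. Lemma 2.1 on boxes of size comparable to $T$, together with (6.5), gives
\[
\Bigl[\int_0^{CT}(|W|^2+|\nabla W|^2+P^2)\dd y\Bigr]_R\le CTN^2 .
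\]
The terms of (2.4) containing $\eta'$ are therefore at most $CTN^2$. Since $U\cdot\nabla\Psi=0$, those containing $g'$ are at most
\[
CR\,\langle|W|^2\rangle_T^{1/2}\langle P^2+|\nabla W|^2\rangle_T^{1/2}\le CRT^{-1/4}N^2 .
\]
Thus $[\int_0^{T/M}|\nabla W|^2\dd y]_R\le CR^{-1/8}N^2$. Apply the Poincar\'e inequality on $(0,S)$.\qedbox

\section{Tangential flows: the speed and rigidity}
Keep the normalization of $P$ from Lemma 6.2. For large $s$ put $q=\sqrt{2\Phi}$. Then
\begin{equation}
\tfrac m2\le q\le2M,\qquad |q-U_1|\le C(|P|+|v|),\qquad
|\nabla q|\le C(|\omega|+|\nabla\omega|),\qquad |q_\xi|\le C|\nabla\omega| .
\tag{7.1}
\end{equation}
The square root removes the main part of the source in $\LL\Phi=\omega^2$. Indeed, by (2.1),
\[
q^3\LL q=q^2\omega^2-|\nabla\Phi|^2=2P\omega^2+2\omega\nabla\Psi\cdot\nabla^\perp\omega-|\nabla\omega|^2 .
\]
Hence (6.2) and Lemma 6.2 give
\begin{equation}
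\langle|\LL q|\rangle_S\le CN^2S^{-11/5},\qquad
\bigl\langle(q-b)^2+S^2|\nabla q|^2+S^4q_\xi^2\bigr\rangle_S\le CN^2 .
\tag{7.2}
\end{equation}

\result{Lemma 7.1.}
Let $k\in[m/4,3M]$. Let $w=(q-k)_+$ with $k\ge b$, or $w=(k-q)_+$ with $k\le b$. For $K\ge2$, large $s_1$, and $S\ge2s_1$,
\[
\langle w^2\rangle_S\le\frac CK\sup_{S'\ge s_1}\langle w^2\rangle_{S'}
+C_K\Bigl(\sup_{S'\ge s_1}\langle w^3\rangle_{S'}
+\Bigl[\frac1{s_1}\int_{s_1}^{2s_1}w^2\dd s\Bigr]_{R+S^2}+s_1^{-1/5}N^2\Bigr).
\]
The constants do not depend on $k$.

\step{Proof. Step 1: a heat inequality.}
Test $\LL(w^2)\ge-C|\LL q|$ with a compactly supported function $\zeta(\xi,s)\ge0$. Its physical gradient is $(\zeta_\xi-v\zeta_s,U_1\zeta_s)$. In the resulting term $U_1\zeta_s\partial_s(w^2)$, replace $U_1$ by $q$, using (7.1) and Lemma 6.2. Since $q\,\partial_s(w^2)=\partial_s(kw^2\pm\frac23w^3)$, a second integration by parts gives
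\begin{equation}
\int w^2(-\zeta_\xi-k\zeta_{ss})\le C\int\Bigl(w^3|\zeta_{ss}|+|\LL q|\zeta+w|\nabla q|\bigl(|\zeta_\xi|+s^{-1/5}|\zeta_s|\bigr)\Bigr).
\tag{7.3}
\end{equation}
The integrals are taken with respect to $\mathrm d\xi\dd s$.

\step{Step 2: the test function.}
For $\xi<2$ and $s\ge0$ let
\[
H(\xi,s)=\frac s{(2-\xi)^{3/2}}\exp\Bigl(-\frac{s^2}{4k(2-\xi)}\Bigr).
\]
Then $H_\xi+kH_{ss}=0$, $H\le C(2-\xi+s^2)^{-1}$, and $|H_s|\le C(2-\xi+s^2)^{-3/2}$. Let $\kappa(\xi)$ be smooth and nonincreasing, equal to one for $\xi\le-2$ and to zero for $\xi\ge3/2$, with $\kappa'<0$ on $[-1,1]$. Let $\eta$ be a smooth cutoff between $[-1,1]^2$ and $[-2,2]^2$. The function $Z=\kappa H\,\eta(\xi/K^2,s/K)$ satisfies
\[
-Z_\xi-kZ_{ss}\ge c\,\mathbf 1_{[-1,1]\times[1,2]}-CK^{-4}\,\mathbf 1_{[-2K^2,2K^2]\times[0,2K]}
\]
with $c>0$. Also $|Z|+|Z_\xi|\le C_Ks$ and $|Z_s|+|Z_{ss}|\le C_K$. In (7.3) take
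\[
\zeta=S^{-1}Z\bigl((\xi-x_0)/S^2,\ s/S\bigr)\,\chi(s/s_1),
\]
where $\chi$ increases smoothly from zero to one on $[1,2]$.

\step{Step 3: summation.}
Apply $[\,\cdot\,]_R$ in $x_0$, and divide $s_1<s<2KS$ into dyadic layers. The first indicator produces $\langle w^2\rangle_S$. The second has area $8K^3$ and produces the term with coefficient $C/K$. The terms of $\zeta_{ss}$ containing derivatives of $\chi$ are $O(C_KS^{-2}s_1^{-1})$ and live in $s_1<s<2s_1$. Since $w$ is bounded, they produce the integral over that layer. The rest of $\zeta_{ss}$ is $O(C_KS^{-3})$ and produces the cubic term. Finally,
\[
\zeta\le C_KsS^{-2},\qquad |\zeta_\xi|+s^{-1/5}|\zeta_s|\le C_Ks^{-1/5}S^{-2},\qquad w\le|q-b| .
\]
By (7.2), the last two terms of (7.3) contribute at most $C_KN^2(2^js_1)^{-1/5}$ on the $j$th layer. Sum over $j\ge0$.\qedbox

\result{Lemma 7.2.}
We have $m/2\le b\le2M$. Moreover, $\langle|q-b|^3\rangle_S\le\eps(S)N^2$, where $\eps(S)$ is independent of $R$ and decreases to zero as $S\to\infty$.

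\step{Proof. Step 1: convergence in the mean.}
In this step the brackets $\langle\,\cdot\,\rangle_S$ are taken with $R=1$. Let $w$ be as in Lemma 7.1, so that $w\le C(|W|+|P|)$. Lemma 6.2, and Lemma 6.3 with the parameter $1+S^2$ in place of $R$, give
\[
\limsup_{S\to\infty}\Bigl[\frac1{s_1}\int_{s_1}^{2s_1}w^2\dd s\Bigr]_{1+S^2}\le Cs_1^{-1/2}.
\]
In Lemma 7.1 fix $K$ large, let $S\to\infty$, and then let $s_1\to\infty$. After absorption,
\begin{equation}
\limsup_{S\to\infty}\langle w^2\rangle_S\le C_0\limsup_{S\to\infty}\langle w^3\rangle_S,
\tag{7.4}
\end{equation}
with $C_0$ independent of $k$. Define
\[
q^*=\inf\{k:\langle(q-k)_+^2\rangle_S\to0\},\qquad q_*=\sup\{k:\langle(k-q)_+^2\rangle_S\to0\}.
\]
Then $m/2\le q_*\le q^*\le2M$. Suppose $q^*>b$, and take $w=(q-q^*+\delta)_+$ with $\delta>0$ small. We have
\[
w^3\le2\delta w^2+C_\delta(q-q^*-\delta/2)_+^2 .
\]
If $2C_0\delta<1$, then (7.4) gives $\langle w^2\rangle_S\to0$, contrary to the definition of $q^*$. Thus $q^*\le b$, and in the same way $q_*\ge b$. It follows that $q_*=q^*=b$ and $\langle(q-b)^2\rangle_S\to0$.

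\step{Step 2: the cubic term.}
Let $E=\{|\xi-x_0|<S^2,\ S<s<2S\}$. Rescale $E$ to a square and use $H^1\subset L^4$. This gives
\[
(|q-b|^3)_E\le C\bigl((q-b)^2\bigr)_E^{1/2}\ \bigl((q-b)^2+S^2q_s^2+S^4q_\xi^2\bigr)_E .
\]
By Step 1 the first factor tends to zero uniformly in $x_0$. For any $R$, apply $[\,\cdot\,]_R$ and (7.2) to the second.\qedbox

\result{Theorem 7.3.}
If $B_2=0$, then $U\equiv B$.

\step{Proof.}
By Lemma 7.2 we may use Lemma 7.1 with $k=b$ and both choices of $w$. Insert (7.2) and Lemmas 6.2, 6.3, and 7.2. Since $|W|\le|q-b|+C(|P|+|v|)$, we obtain
\[
\langle|W|^2\rangle_S\le\Bigl(\frac CK+C_K\bigl(\eps(s_1)+s_1^{-1/5}+s_1R^{-1/8}\bigr)\Bigr)N^2=:\gamma N^2
\]
for all $S\ge2s_1$, provided $R^{1/4}\ge Cs_1$.

Now let $S\ge1$ be arbitrary. The part of the strip $0<y<S$ where $\Psi\ge2s_1$ is covered by dyadic layers to which this estimate applies. The remaining part lies in $y<\min(S,Cs_1)$, where Lemma 6.3 applies. Hence
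\[
N^2\le C\bigl(\gamma+s_1R^{-1/8}\bigr)N^2 .
\]
Choose first $K$, then $s_1$, and finally $R$ so large that the coefficient is at most $1/2$. Since $N$ is finite, $N=0$, and so $W=0$.\qedbox

\medskip
When $U\equiv B$, equation (1.1) shows that $P$ is constant. Theorems 4.1, 5.3, and 7.3 together prove Theorem 1.1.

\end{document}
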